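\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lie}{\mathcal{L}_v}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[K\"ahler surfaces with c-projective vector fields]{A short proof of the classification of K\"ahler surfaces\\ with essential c-projective vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolsinov, Matveev, Mettler and Rosemann described, near a generic point and in every signature, the four-dimensional K\"ahler metrics that carry a non-affine c-projective vector field. We give a short self-contained proof of this classification. It treats the equation of c-projective equivalence as a Cauchy--Riemann equation, and it needs no earlier classification of projectively equivalent metrics or of Hamiltonian $2$-forms. It also shows that two degenerate families must be added to the original list.
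\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions, results and motivation}

By a \emph{K\"ahler surface} $(M,g,J)$ we mean a smooth connected K\"ahler manifold of real dimension four and of any signature. Its Levi-Civita connection is $\nabla$ and its K\"ahler form is $\omega=g(J\cdot,\cdot)$. A regular curve is \emph{$J$-planar} if its acceleration lies in the complex line spanned by its velocity. K\"ahler metrics on $(M,J)$ with the same $J$-planar curves are \emph{c-projectively equivalent}, and $[g]$ denotes the class of $g$. A vector field $v$ is \emph{c-projective} if its local flow permutes the $J$-planar curves. Such a field is \emph{essential} if it does not preserve $\nabla$. It is \emph{essential for $[g]$} if, near each point, it is essential for some metric equivalent to $g$.

Finding all K\"ahler surfaces with an essential c-projective vector field is the complex counterpart of Lie's problem on projective vector fields, which was settled in \cite{BMM,M}. The answer is the main result of Bolsinov, Matveev, Mettler and Rosemann \cite[Theorems 1.2 and 1.5]{BMMR}. Their proof imports three substantial results:
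\begin{itemize}
\item Dini's theorem and its indefinite version \cite{BMP};
\item the description of Hamiltonian $2$-forms of order one \cite{ACG2};
\item the bound on the degree of mobility \cite{ACGT,FKMR}.
\end{itemize}
It then solves a system of twelve partial differential equations, separately for three types of metric. The later normal forms in all dimensions \cite{BMR} also rest on the classification of projectively equivalent metrics.

We prove the classification and its converse from Tashiro's formula \eqref{eq:tashiro} and textbook K\"ahler geometry. The original statement needs a correction, which is explained in Remark \ref{rem:compare}. We do not revisit the Yano--Obata theorem, which is derived in \cite{BMMR} as an application and is now known in all dimensions \cite{BMR}.

\subsection{Main theorems}

The normal forms are built from the table below, in which $c_1,c_2$ are non-zero constants and $\beta\in\R$. The matrices are needed only in the proof.
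\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c|c|l}
\text{Case}&\mat{\gamma}{\alpha}{\delta}{\beta}&\rho(x)&F(x)&\\ \hline
\text{L1, CL1}&\mat0100&x&c_2&W=-t\partial_s\\
\text{L2, CL2}&\mat100\beta,\ \beta\ne1&c_1e^{(\beta-1)x}&c_2e^{-(\beta+2)x/2}&W=-(\beta+2)s\partial_s-(2\beta+1)t\partial_t\\
\text{L3, CL3}&\mat1101&x&c_2e^{-3x/2}&W=-(3s+t)\partial_s-3t\partial_t\\
\text{L4, CL4}&\mat\beta{-1}1\beta&-\tan x&c_2e^{-3\beta x/2}/\sqrt{|\cos x|}&W=-(3\beta s-t)\partial_s-(s+3\beta t)\partial_t\\ \hline
\text{D1}&\mat0010&1/x&c_2/\sqrt{|x|}&\lambda=0\\
\text{D2}&\mat100\beta,\ \beta\ne1&c_1e^{(\beta-1)x}&c_2e^{-(\beta+2)x/2}&\lambda=-(\beta+2)\\
\text{D3}&\mat1011&1/x&c_2e^{-3x/2}/\sqrt{|x|}&\lambda=-3\\
\text{D4}&\mat0001&c_1e^{x}&c_2e^{-x/2}&\lambda=-1
\end{array}
\]
``Almost every point'' will mean every point outside a closed set of measure zero.

\begin{thm}\label{thm:main}
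Let $v$ be an essential c-projective vector field on a K\"ahler surface $(M,g_0,J)$ whose holomorphic curvature is not constant. Near almost every point there are coordinates and a metric $g=g_\rho+g_\sigma$, c-projectively equivalent to $g_0$, for which $(g,\omega,v)$ has one of the forms below. The field $v$ is given up to a constant factor and up to adding constant multiples of the Killing fields $\partial_s,\partial_t$ (only $\partial_t$ in the degenerate case).

\smallskip
\emph{Liouville case, L1--L4.} The coordinates are $x,y,s,t$. The pairs $\rho(x),F(x)$ and $\sigma(y),G(y)$ come from the same row of the table, with independent real constants. With $\epsilon=1$ in definite and $\epsilon=-1$ in split signature,
\begin{gather*}
g_\rho=(\rho-\sigma)F^2dx^2+\frac{(\rho'/F)^2}{\rho-\sigma}(ds+\sigma dt)^2,\qquad
\epsilon g_\sigma=(\rho-\sigma)G^2dy^2+\frac{(\sigma'/G)^2}{\rho-\sigma}(ds+\rho\,dt)^2,\\
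\omega=d\rho\wedge(ds+\sigma dt)+d\sigma\wedge(ds+\rho\,dt),\qquad v=\partial_x+\partial_y+W.
\end{gather*}

\emph{Complex Liouville case, CL1--CL4.} The signature is split and the coordinates are $z=x+\ii y,s,t$. The holomorphic functions $\rho(z),F(z)$ come from the table, with $c_1=1$, $c_2\in\C$ and $\cos z$ in place of $|\cos x|$. With $\sigma=\bar\rho$, the form $\omega$ is as above and
\[
g_\rho=\tfrac14(\bar\rho-\rho)F^2dz^2-\frac{4(\rho'/F)^2}{\rho-\bar\rho}(ds+\bar\rho\,dt)^2,\qquad
g_\sigma=\overline{g_\rho},\qquad v=\partial_z+\partial_{\bar z}+W.
\]

\emph{Degenerate case, D1--D4.} The coordinates are $x,t,u_1,u_2$. The real data $\rho(x),F(x),\lambda$ come from the table, and $\sigma=0$. The domain $\Sigma$ of $u_1,u_2$ carries a positive or negative definite K\"ahler metric $h$ with K\"ahler form $\Omega=d\tau$. With $\theta=dt-\tau$,
\[
g_\rho=\rho F^2dx^2+\frac{(\rho'/F)^2}{\rho}\theta^2,\qquad g_\sigma=-\rho h,\qquad \omega=d\rho\wedge\theta-\rho\,\Omega,
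\]
and one of the following holds, where $G(u_2)$ is any nowhere vanishing function:
\begin{enumerate}
\item[(a)] $\lambda\ne0$, \ $h=e^{\lambda u_1}G\,(du_1^2+du_2^2)$, \ $\tau=\lambda^{-1}e^{\lambda u_1}G\,du_2$, \ $v=\partial_x+\lambda t\partial_t+\partial_{u_1}$;
\item[(b)] $\lambda=0$, \ $h=G\,du_1^2+du_2^2/G$, \ $\tau=u_1du_2$, \ $v=\partial_x+u_2\partial_t+\partial_{u_1}$;
\item[(c)] $\lambda=0$, \ $h$ is arbitrary, \ $v=\partial_x$.
\end{enumerate}

Conversely, wherever these formulas are defined and $g$ is non-degenerate, $(g,\omega)$ is a K\"ahler structure, and $v$ is c-projective and essential for $[g]$.
\end{thm}

\begin{thm}\label{thm:class}
Let $g$ be a metric from Theorem \ref{thm:main}, on a connected domain, whose holomorphic curvature is not constant. Then $[g]$ consists of the non-zero constant multiples of $g$ and of the metrics
\[
\hat g=\frac{C}{(\rho-c)(\sigma-c)}\left(\frac{g_\rho}{\rho-c}+\frac{g_\sigma}{\sigma-c}\right),
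\]
where $C\neq0$ and $c$ are real constants and $c$ is not a value of $\rho$ or $\sigma$.
\end{thm}

\begin{remark}\label{rem:compare}
Deleting case D4 and subcase (c) leaves exactly the list of \cite[Theorem 1.2]{BMMR}, whose proof normalises $v$ in the same way. Neither can be deleted, as we show in \S\ref{sec:extra}. For those $h$ that have a Killing field, the field $\partial_x$ of (c) already appears in the symmetry algebras computed by Manno, Schumm and Vollmer \cite{MSV}. Theorem \ref{thm:class} is \cite[Theorem 1.5]{BMMR} in unexpanded form. It restores a factor $-4$ in the $ds,dt$ terms of the complex Liouville formula there.
\end{remark}

\subsection{Main idea of the proof}

The metrics in $[g]$ correspond to solutions $A$ of a linear equation of Domashev and Mike\v s \cite{DM}. As in \cite{BMMR}, which follows \cite{M,MR}, we let $v$ act on the two-dimensional solution space and put this action in Jordan form. The simplification comes from using holomorphy in the two remaining steps.

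First, on the holomorphic tangent bundle the equation reads $\partial_{\bar c}A^a_b=g_{b\bar c}Z^a$, and this contains no Christoffel symbols. We straighten the holomorphic gradients of $\tr A$ and $\det A$, diagonalise $g$ in an eigenframe of $A$, and read off the normal form. Real and complex eigenvalues are treated together.

Second, a $(1,0)$-form is determined by its real part. Since $v$ preserves $J$, its components along the Killing fields follow from its action on the eigenvalues. Only two scalar equations per non-constant eigenvalue remain to be solved. Both steps are reversible, so they also prove the converse.

Several ingredients are known, although we reprove them. The complex form of the equation is standard \cite{CEMN}, and holomorphic coordinates were applied to the four-dimensional problem by Kalinin \cite{K}. The commuting holomorphic gradients, the case distinction by their wedge product and the Riemannian case of Theorem \ref{thm:nf}, in eigenvalue coordinates, are due to Apostolov, Calderbank and Gauduchon \cite{ACG1,ACG2}. Its indefinite case is from \cite{BMMR}, as are the equations \eqref{eq:v} and \eqref{eq:ode}; see \cite{BMR} for higher dimensions. Proposition \ref{prop:mob} is the result of \cite{ACGT,FKMR} mentioned above. Our proof of it adapts to $2\times2$ matrices the sectional operator argument of Bolsinov, Kiosak and Matveev \cite{BKM}.

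\subsection{Outline}

Section \ref{sec:prelim} derives the linear equation and bounds the dimension of its solution space. Section \ref{sec:nf} solves it, and Section \ref{sec:proof} determines $v$.

\section{Preliminaries}\label{sec:prelim}

\subsection{C-projectively equivalent metrics and c-projective vector fields}

We extend $g$ complex bilinearly. The letters $X,Y,U$ denote vectors in $T=T^{1,0}M$. Real endomorphisms commuting with $J$ are identified with endomorphisms of $T$, and $\tr$ and $\det$ are taken on $T$. A scalar added to an endomorphism stands for a multiple of $\Id$. We call $A$ \emph{hermitian} if $gA=g(A\cdot,\cdot)$ is symmetric; then $\tr A$ and $\det A$ are real. We use the following classical facts, valid in every signature.

\begin{itemize}
\item A hermitian metric is K\"ahler if and only if its Chern connection is torsion-free, and this connection is then the Levi-Civita connection. In particular $\nabla_{\bar Y}$ is the Cauchy--Riemann operator of $T$. The Chern connection of a hermitian metric $gB$ is given by
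\begin{equation}\label{eq:chern}
\hat\nabla_X=\nabla_X+B^{-1}(\nabla_XB).
\end{equation}
\item (Schur) If the curvature has the form $R(X,\bar Y)U=\kappa\,(g(U,\bar Y)X+g(X,\bar Y)U)$ at every point, then $\kappa$ is constant, that is, $g$ has constant holomorphic curvature.
\item (Tashiro \cite{T}) Two K\"ahler metrics are c-projectively equivalent if and only if, for some $(1,0)$-form $\Phi$,
\begin{equation}\label{eq:tashiro}
\hat\nabla_XY-\nabla_XY=\Phi(X)Y+\Phi(Y)X.
\end{equation}
\item A c-projective vector field preserves $J$, because its flow maps complex tangent lines to complex tangent lines.
\end{itemize}

Let $\cA(g)$ be the real vector space of hermitian endomorphism fields $A$ such that
\begin{equation}\label{eq:main}
(\nabla_{\bar Y}A)X=g(X,\bar Y)Z
\end{equation}
for some section $Z$ of $T$. Taking adjoints gives the equivalent equation
\begin{equation}\label{eq:adj}
(\nabla_XA)Y=g(Y,\bar Z)X.
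\end{equation}
For an invertible hermitian $B$ put $g^B=(\det B)^{-1}gB^{-1}$. Every hermitian metric is of this form for exactly one $B$. For a vector field $v$ preserving $J$, define a hermitian field $A_v$ and an operator $L$ by
\[
\Lie g=-g(A_v+\tr A_v),\qquad L(B)=\Lie B+BA_v.
\]
The Leibniz rule gives
\begin{equation}\label{eq:LgB}
\Lie g^B=-g^B(N+\tr N),\qquad\text{where } N=L(B)B^{-1}.
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The class $[g]$ consists of the metrics $g^B$ with $B\in\cA(g)$ invertible. For such $B$ we have $\cA(g^B)=\cA(g)B^{-1}$.
\item A field $v$ preserving $J$ is c-projective if and only if $A_v\in\cA(g)$. It is then essential if and only if $\tr A_v$ is not constant.
\item If $v$ is c-projective, then $L$ maps $\cA(g)$ to itself.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_X$ be an endomorphism depending linearly on $X$. Taking the trace in $Y$ shows that
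\[
(S_X+\tr S_X)Y=\Phi(X)Y+\Phi(Y)X\quad\Longleftrightarrow\quad S_XY=\Phi(Y)X.
\]

(1) By \eqref{eq:chern}, the Chern connection of $g^B$ differs from $\nabla$ by $-(S_X+\tr S_X)$, where $S_X=(\nabla_XB)B^{-1}$. So it has the form \eqref{eq:tashiro}, which is torsion-free, exactly when $B$ solves \eqref{eq:adj}. Since $(g^B)^{AB^{-1}}=g^A$, an invertible $A$ lies in $\cA(g)$ if and only if $AB^{-1}\in\cA(g^B)$. Locally, any $A$ becomes invertible after adding a constant multiple of $B$.

(2) Differentiating or integrating along the flow, we see that $v$ is c-projective if and only if $\Lie\nabla$ has the form of the right-hand side of \eqref{eq:tashiro}. By \eqref{eq:chern}, $(\Lie\nabla)_X=-(S_X+\tr S_X)$ with $S_X=\nabla_XA_v$. So the condition is that $A_v$ solves \eqref{eq:adj}, and then $\Phi=-\partial\tr A_v$.

(3) Locally we may add a constant to $B\in\cA(g)$ and assume it invertible. As $v$ is c-projective for $g^B$, part (2) and \eqref{eq:LgB} give $L(B)B^{-1}\in\cA(g^B)$. Now apply (1).
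\end{proof}

\subsection{Holomorphic gradients}

For $A\in\cA(g)$ put $\mu_1=\tr A$ and $\mu_2=\det A$. Define sections $Z_1,Z_2$ of $T$ by $g(Z_j,\bar Y)=\bar Y(\mu_j)$.

\begin{lem}\label{lem:hol}
We have $Z_1=Z$ and $Z_2=(\mu_1-A)Z$, and both fields are holomorphic. If $A$ is scalar on a non-empty open set, then $A\in\R\,\Id$.
\end{lem}

\begin{proof}
The two formulas follow from \eqref{eq:main} and $d\det A=\tr((\mu_1-A)\nabla A)$. In holomorphic coordinates \eqref{eq:main} is $\partial_{\bar c}A^a_b=g_{b\bar c}Z^a$. Since $\partial_{\bar2}g_{b\bar1}=\partial_{\bar1}g_{b\bar2}$, it implies $g_{b\bar1}\partial_{\bar2}Z^a=g_{b\bar2}\partial_{\bar1}Z^a$. The columns of $(g_{b\bar c})$ are independent, so $Z$ is holomorphic. Then $\nabla_{\bar Y}Z_2=\bar Y(\mu_1)Z-g(Z,\bar Y)Z=0$.

On an open set where $A$ is scalar, $\nabla_{\bar Y}A$ is scalar and has rank at most one. So $Z$ vanishes there, hence everywhere, and $A$ is parallel.
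\end{proof}

\subsection{The degree of mobility and regular points}

Put $HX=\nabla_XZ$. The endomorphism $H$ is hermitian, since it represents $\partial\bar\partial\mu_1$. Regard the curvature as a linear operator on $\operatorname{End}T$, by setting $R(E)=R(X,\bar Y)$ for $E=g(\cdot,\bar Y)X$. For this $E$, differentiating \eqref{eq:main} and \eqref{eq:adj} gives $\nabla^2_{X,\bar Y}A=HE$ and $\nabla^2_{\bar Y,X}A=EH$. Hence
\[
[R(E),A]=[H,E]\qquad\text{for all }E\in\operatorname{End}T.
\]
Multiplying by $A$ and taking the trace, we get $\tr([A,H]E)=0$, so $[A,H]=0$. The centraliser of a non-scalar $2\times2$ matrix $A$ is the complex span $\langle\Id,A\rangle$. Therefore, at a point where $A$ is not scalar, $H+\kappa A$ is scalar for some number $\kappa$, and then
\begin{equation}\label{eq:curv}
R(E)-\kappa E\in\langle\Id,A\rangle\qquad\text{for all }E.
\end{equation}

\begin{prop}\label{prop:mob}
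If the holomorphic curvature of $g$ is not constant, then $\dim\cA(g)\le2$.
\end{prop}

\begin{proof}
Let $A,B\in\cA(g)$ with $A\notin\R\,\Id$. Suppose that $\Id,A,B$ are independent at some point. There \eqref{eq:curv} holds for $A$, and also for $B$ with some $\kappa'$. Choosing $E\notin\langle\Id,A,B\rangle$ gives $\kappa'=\kappa$, so $R(E)-\kappa E$ is scalar for all $E$. Thus $R(X,\bar Y)U=\kappa g(U,\bar Y)X+\psi(X,\bar Y)U$ for some $\psi$. The symmetry in $X$ and $U$ forces $\psi=\kappa g$.

By Schur's lemma, $R$ fails to have this form on some non-empty open set. By Lemma \ref{lem:hol}, $A$ is non-scalar on a smaller connected open set, and there $B=f_1A+f_2$ with smooth real functions $f_1,f_2$. By \eqref{eq:adj}, $(\nabla_XA)X$ and $(\nabla_XB)X$ are multiples of $X$, hence so is $X(f_1)AX$. A generic $X$ is not an eigenvector of $A$, so $f_1$ is constant. Lemma \ref{lem:hol} now gives $B-f_1A\in\R\,\Id$.
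\end{proof}

Let $\rho,\sigma$ be the eigenvalues of $A$; they are real or complex conjugate. A point with $\rho\ne\sigma$ is \emph{regular of order two} if $\bar\partial\rho\wedge\bar\partial\sigma\ne0$ there, or equivalently $Z_1\wedge Z_2\ne0$. It is \emph{regular of order one} if $d\rho\ne0$ there and $\sigma$ is a real constant nearby.

\begin{lem}\label{lem:reg}
If $g$ is not flat and $A\in\cA(g)$ is not parallel, then almost every point is regular.
\end{lem}

\begin{proof}
Suppose that the holomorphic section $Z_1\wedge Z_2$ is not identically zero. Off its zero set $(\mu_1,\mu_2)$ is a submersion, so $(\rho-\sigma)^2=\mu_1^2-4\mu_2$ vanishes at most on a hypersurface.

Suppose now that $Z_1\wedge Z_2\equiv0$. The set $\{Z\ne0\}$ is the complement of a proper analytic subset, so it is connected. On it $Z_2=\sigma Z$ for a holomorphic function $\sigma$. Then $AZ=\rho Z$ with $\rho=\mu_1-\sigma$, so $\rho,\sigma$ are the eigenvalues. If $\sigma$ is a real constant, then $d\rho=d\mu_1\ne0$ and we are done.

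Otherwise $\sigma$ is non-real on a dense open set. There $\mu_1=\sigma+\bar\sigma$ is pluriharmonic, so $H=0$. Hence $Z$ and $\ell=g(\cdot,\bar Z)$ are parallel and are annihilated by every $R(E)$. By \eqref{eq:curv} with $\kappa=0$, we can write $R(E)=a+bA$. Since $AZ=\bar\sigma Z$ and $\ell\circ A=\sigma\ell$, we obtain $a+b\bar\sigma=a+b\sigma=0$. So $R=0$, a contradiction.
\end{proof}

\begin{remark}
The last alternative does occur for the flat metric $\operatorname{Re}(d\zeta\,d\bar w)$: take $A=\mat{\bar w}{\ \zeta+\bar\zeta}{0}{w}$ in the frame $\partial_\zeta,\partial_w$. This solution is not among the normal forms of \cite[Theorem 3.1]{BMMR}. Similar flat solutions appear in the para-K\"ahler setting \cite{MS}.
\end{remark}

\section{Normal forms for solutions to \eqref{eq:main}}\label{sec:nf}

\begin{thm}\label{thm:nf}
Near a regular point of $A\in\cA(g)$ we have $g=g_\rho+g_\sigma$ and $gA=\rho g_\rho+\sigma g_\sigma$, as follows.

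\emph{Order two.} There are real functions $s,t$ which complete $\mu_1,\mu_2$ to coordinates, with
\begin{gather*}
g_\rho=\frac{\rho-\sigma}{P}d\rho^2+\frac{P}{\rho-\sigma}(ds+\sigma dt)^2,\qquad
g_\sigma=\frac{\sigma-\rho}{Q}d\sigma^2+\frac{Q}{\sigma-\rho}(ds+\rho\,dt)^2,\\
\omega=d\mu_1\wedge ds+d\mu_2\wedge dt.
\end{gather*}
The functions $P=P(\rho)$ and $Q=Q(\sigma)$ vanish nowhere. They are real if the eigenvalues are real. If $\sigma=\bar\rho$, then $P$ is holomorphic in $\rho$ and $Q=\bar P$.

\emph{Order one, with $\sigma=0$.} There are coordinates $\rho,t,u_1,u_2$ with
\[
g_\rho=\frac{\rho}{P}d\rho^2+\frac{P}{\rho}\theta^2,\qquad g_\sigma=-\rho h,\qquad\omega=d(\rho\,\theta),\qquad\theta=dt-\tau.
\]
Here $P=P(\rho)$ is real and vanishes nowhere, and $h$ is a definite K\"ahler metric with K\"ahler form $\Omega=d\tau$ on the domain $\Sigma$ of $u_1,u_2$.

Conversely, all such data define a K\"ahler structure and a solution $A\in\cA(g)$.
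\end{thm}

\subsection{Proof for order two}

The numbers $g(Z_j,\bar Z_k)=\bar Z_k(\mu_j)$ are real, because $\mu_1-A$ is hermitian. So the Hamiltonian vector fields $\ii(Z_k-\bar Z_k)$ of the $\mu_k$ annihilate $\mu_1$ and $\mu_2$, and therefore commute. The $(1,0)$-part of their bracket is $-[Z_1,Z_2]$. Hence there are holomorphic coordinates $\zeta_1=\xi+\ii s$ and $\zeta_2=\eta+\ii t$ with $Z_j=\partial_{\zeta_j}$. By Lemma \ref{lem:hol} and the Cayley--Hamilton theorem, in this frame
\begin{equation}\label{eq:comp}
A=\begin{pmatrix}\mu_1&\mu_2\\-1&0\end{pmatrix}.
\end{equation}
As the matrix $g(Z_j,\bar Z_k)$ is real, $g=g'(d\xi,d\eta)+g'(ds,dt)$ for a real quadratic form $g'$ depending on the point. The matrix \eqref{eq:comp} is $g'$-symmetric, and its left eigenvectors for $\rho$ and $\sigma$ are $(1,\sigma)$ and $(1,\rho)$. Thus
\[
g'(a,b)=\frac{P}{\rho-\sigma}(a+\sigma b)^2+\frac{Q}{\sigma-\rho}(a+\rho b)^2
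\]
for nowhere vanishing functions $P,Q$, which are real or conjugate according as $\rho,\sigma$ are. The fields $\partial_\xi$ and $\partial_\eta$ are the gradients of $\rho+\sigma$ and $\rho\sigma$. This says precisely that
\[
d\rho=\frac{P}{\rho-\sigma}(d\xi+\sigma d\eta),\qquad d\sigma=\frac{Q}{\sigma-\rho}(d\xi+\rho\,d\eta),
\]
which gives the stated $g$, $gA$ and $\omega$. Equivalently,
\begin{equation}\label{eq:closed}
d\xi=\frac{\rho\,d\rho}{P}+\frac{\sigma\,d\sigma}{Q},\qquad d\eta=-\frac{d\rho}{P}-\frac{d\sigma}{Q}.
\end{equation}
Applying $d$ to both equations and using $\rho\ne\sigma$, we get $dP\wedge d\rho=dQ\wedge d\sigma=0$. So $P=P(\rho)$ and $Q=Q(\sigma)$, with holomorphic dependence in the complex case.

Conversely, given $P$ and $Q$, define $\xi,\eta$ by \eqref{eq:closed} and declare $\zeta_1,\zeta_2$ holomorphic. Reading the computation backwards, $g$ is hermitian with the closed K\"ahler form $\omega$, we have $Z_j=\partial_{\zeta_j}$, and $A$ is hermitian with matrix \eqref{eq:comp}. Then $(\nabla_{\bar Y}A)Z_j=\bar Y(\mu_j)Z_1=g(Z_j,\bar Y)Z_1$, which is \eqref{eq:main}. \qed

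\subsection{Proof for order one}

Here $Z\neq0$ and $Z_2=0$, so $AZ=\rho Z$. Choose holomorphic coordinates $\zeta=\xi+\ii t$ and $w$ with $Z=\partial_\zeta$. The kernel of $A$ is the kernel of a form $\phi=d\zeta+b\,dw$, and it is orthogonal to $Z$. Thus
\[
A=\rho\,\phi\otimes\partial_\zeta,\qquad g=f|\phi|^2+k|dw|^2
\]
with real nowhere vanishing $f,k$. Evaluated on $X=\partial_\zeta$ and $X=\partial_w$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:one}
2\bar\partial\rho=f\bar\phi,\qquad 2\rho\,\bar\partial b=k\,d\bar w.
\end{equation}
The first equation means $d\rho=f\operatorname{Re}\phi$. So $\rho$ is independent of $t$, and hence so are $f=\rho_\xi$ and $b=2\rho_w/f$. By the second, $b$ is holomorphic in $\zeta$, so it depends only on $w,\bar w$. Moreover $k|dw|^2=-\rho h$, where $h=-2b_{\bar w}|dw|^2$ is a metric on the domain $\Sigma$ of $w$. Its K\"ahler form satisfies $d\phi=-\ii\Omega$. Therefore $\theta=\operatorname{Im}\phi$ has the stated form, and $\operatorname{Re}\phi=d\rho/f$ is closed, which gives $f=P(\rho)/\rho$.

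Conversely, given $P,h,\tau$, put $\phi=\rho\,d\rho/P+\ii\theta$. Choose a holomorphic coordinate $w$ on $\Sigma$ and a local solution $b$ of $h=-2b_{\bar w}|dw|^2$. Then $\phi-b\,dw$ is closed, say equal to $d\zeta$. With $\zeta,w$ as holomorphic coordinates, $g$ is hermitian with K\"ahler form $d(\rho\,\theta)$, and \eqref{eq:one} holds. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:class}}\label{sec:proof}

\subsection{The equations for $v$ and the choice of $g$}\label{sec:choice}

Let $g_0$ and $v$ be as in Theorem \ref{thm:main}, and form $A_v$ and $L$ with respect to $g_0$. By Lemma \ref{lem:basic} and Proposition \ref{prop:mob}, $A_v$ is not parallel and $\cA(g_0)$ has the basis $\Id$, $A_v=L(\Id)$. In particular $L$ is not scalar. By Lemma \ref{lem:reg} we may work near a regular point of $A_v$.

Let $B,\hat B$ be a basis of $\cA(g_0)$, and write $L(B)=\gamma B+\delta\hat B$ and $L(\hat B)=\alpha B+\beta\hat B$. Where $B$ is invertible, put $g=g_0^B$ and $A=\hat BB^{-1}\in\cA(g)$. The eigenvalues $\rho,\sigma$ of $A$ are the images of those of $A_v$ under a real M\"obius map, so $A$ is regular of the same order. We have
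\[
\Lie A=\bigl(L(\hat B)-AL(B)\bigr)B^{-1}=q(A),\qquad\text{where } q(r)=-\delta r^2+(\beta-\gamma)r+\alpha.
\]
Together with \eqref{eq:LgB}, this gives
\begin{equation}\label{eq:v}
\Lie g=-g(\delta A+\delta\tr A+3\gamma),\qquad v(\rho)=q(\rho),\qquad v(\sigma)=q(\sigma).
\end{equation}
The polynomial $q$ is non-zero because $L$ is not scalar.

In order two, every $B\ne0$ is invertible at almost every point, so any basis may be used. After rescaling $v$, the real Jordan form of $L$ is one of the first four matrices of the table.

In order one, let $\hat B$ be $A_v$ minus its constant eigenvalue. Every $B$ independent of $\hat B$ is invertible at almost every point. We have $\sigma=0$, so $\alpha=q(0)=0$ and $\hat B$ is an eigenvector of $L$. Complete it to a Jordan basis, rescaling $v$ as needed. If $L$ is diagonalisable we get D2 or D4, and otherwise D3 or D1, according as $\gamma\ne0$ or $\gamma=0$.

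\subsection{Reduction to scalar equations}

Put $\lambda=-(\beta+2\gamma)$ and consider the equations
\begin{equation}\label{eq:scalar}
v(\rho)=q(\rho),\qquad v(P)=3(\beta-\delta\rho)P.
\end{equation}

\begin{prop}\label{prop:v}
Let $(g,A)$ be as in Theorem \ref{thm:nf}, and let $\alpha,\beta,\gamma,\delta\in\R$. A vector field $v$ preserves $J$ and satisfies \eqref{eq:v} if and only if the following hold.
\begin{itemize}
\item In order two: \eqref{eq:scalar} holds for $(\rho,P)$ and for $(\sigma,Q)$, and
\begin{equation}\label{eq:st}
\Lie ds=\lambda\,ds-\alpha\,dt,\qquad\Lie dt=-\delta\,ds-(2\beta+\gamma)\,dt.
\end{equation}
\item In order one: \eqref{eq:scalar} holds, $\alpha=0$, $\Lie h=\lambda h$ and $\Lie\theta=\lambda\theta$.
\end{itemize}
\end{prop}

\begin{proof}
Both sides include $v(\rho)=q(\rho)$ and $v(\sigma)=q(\sigma)$, so we assume these. In either order,
\[
g_\rho=\frac{\rho-\sigma}{P}\bigl(d\rho^2+(d\rho\circ J)^2\bigr).
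\]
Suppose that $v$ preserves $J$. Then $\Lie$ multiplies both $d\rho$ and $d\rho\circ J$ by $q'(\rho)$. So it multiplies $g_\rho$ by
\[
2q'(\rho)+\frac{q(\rho)-q(\sigma)}{\rho-\sigma}-\frac{v(P)}{P}
=-(2\delta\rho+\delta\sigma+3\gamma)+\Bigl(3(\beta-\delta\rho)-\frac{v(P)}{P}\Bigr).
\]
Moreover $\Lie g_\sigma$ restricts to zero on $\ker g_\sigma$, where $g_\rho$ is non-degenerate. So the first equation of \eqref{eq:v} is equivalent to \eqref{eq:scalar} together with $\Lie g_\sigma=-(\delta\rho+2\delta\sigma+3\gamma)g_\sigma$. In order two, the latter is \eqref{eq:scalar} for $(\sigma,Q)$, by symmetry. In order one it is $\Lie h=\lambda h$.

Now assume only the equations just found. It remains to show that $v$ preserves $J$ if and only if the conditions on $ds,dt$, or on $\theta$, hold. From \eqref{eq:scalar},
\begin{equation}\label{eq:forms}
\Lie\frac{\rho\,d\rho}{P}=(\lambda\rho+\alpha)\frac{d\rho}{P},\qquad
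\Lie\frac{d\rho}{P}=(\delta\rho-2\beta-\gamma)\frac{d\rho}{P}.
\end{equation}
In order two, \eqref{eq:closed} then shows that $d\xi,d\eta$ satisfy \eqref{eq:st} in place of $ds,dt$. The field $v$ preserves $J$ if and only if $\Lie(d\xi+\ii\,ds)$ and $\Lie(d\eta+\ii\,dt)$ have type $(1,0)$. A $(1,0)$-form is determined by its real part, so this is equivalent to \eqref{eq:st}.

In order one, $\Lie h=\lambda h$ implies that $v$ preserves $\ker h$, and so projects to a homothetic field $v_\Sigma$ on $\Sigma$. Being conformal, $v_\Sigma$ is holomorphic, so $\Lie dw$ has type $(1,0)$. By \eqref{eq:forms}, $\Lie\operatorname{Re}\phi=\lambda\operatorname{Re}\phi$. Hence $\Lie\phi$ has type $(1,0)$ if and only if $\Lie\theta=\lambda\theta$.
\end{proof}

\subsection{Integration}

Take $g,A$ from \S\ref{sec:choice} and discard the null set on which a non-constant eigenvalue is a root of $q$. If the eigenvalues are real, we label them so that $\rho>\sigma$ in order two, and we arrange $P>0$ by replacing $g$ with $-g$ if necessary. Define the coordinate $x$ and the function $F(x)$ by
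\[
dx=d\rho/q(\rho),\qquad P=(\rho'/F)^2.
\]
In order two put likewise $dy=d\sigma/q(\sigma)$ and $Q=-\epsilon(\sigma'/G)^2$. If $\sigma=\bar\rho$, which forces split signature, put instead $dz=d\rho/q(\rho)$ and $P=-4(\rho'/F)^2$. These substitutions turn the metrics of Theorem \ref{thm:nf} into those of Theorem \ref{thm:main}. The equations \eqref{eq:scalar} become $v(x)=1$ and
\begin{equation}\label{eq:ode}
\rho'=q(\rho),\qquad 2F'/F=\lambda-\delta\rho,
\end{equation}
and similarly for $y$ and $z$. The table lists the solutions of \eqref{eq:ode} with $q(\rho)\ne0$, up to a translation of the variable. In order two, \eqref{eq:st} says that the $s,t$-part of $v$ is $W$, up to constant multiples of $\partial_s,\partial_t$. This gives L1--L4 and CL1--CL4.

In order one, the holomorphic field $v_\Sigma$ either vanishes identically, in which case $\lambda=0$, or has isolated zeros. Away from the zeros there is a holomorphic coordinate $u_1+\ii u_2$ with $v_\Sigma=\partial_{u_1}$, and then $h=e^{\lambda u_1}G(u_2)(du_1^2+du_2^2)$. If $\lambda=0$, we take $\int G\,du_2$ as the new $u_2$. So $h$ and $v_\Sigma$ are as in (a), (b) or (c). Adding a function on $\Sigma$ to $t$, we may choose the primitive $\tau$ of $\Omega$ as stated. The listed fields satisfy $\Lie\theta=\lambda\theta$. Given $v(x)$ and $v_\Sigma$, this equation determines $v$ up to a constant multiple of $\partial_t$. This proves the first part of Theorem \ref{thm:main}.

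\subsection{The converse and Theorem \ref{thm:class}}

Each listed metric has the form in Theorem \ref{thm:nf}, so it is K\"ahler and comes with a non-parallel $A\in\cA(g)$. Since the table solves \eqref{eq:ode}, the listed $v$ meets the conditions of Proposition \ref{prop:v}. So it preserves $J$, and with respect to $g$ we have $A_v=\gamma+\delta A$. By Lemma \ref{lem:basic}, $v$ is c-projective, and it is essential for $g$ if $\delta\ne0$.

If $\delta=0$, choose $c\in\R$ such that $q(c)\ne0$ and $B=A-c$ is invertible near the given point. In \eqref{eq:LgB} we then have
\[
\tr N=2\gamma+v(\log|\det B|)=2\beta+q(c)\Bigl(\frac1{\rho-c}+\frac1{\sigma-c}\Bigr).
\]
This is not constant, so $v$ is essential for $g^B$. Theorem \ref{thm:main} is proved.

If the holomorphic curvature is not constant, then $\Id$ and $A$ span $\cA(g)$ by Proposition \ref{prop:mob}. By Lemma \ref{lem:basic}, $[g]$ consists of the non-zero constant multiples of $g$ and of the metrics $g^{A-c}$. This is Theorem \ref{thm:class}. \qed

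\subsection{The additional cases are needed}\label{sec:extra}

For a degenerate metric, the determinant of $g$ in the coordinates $\zeta,w$ is a constant multiple of $P(\rho)b_{\bar w}$. So the Ricci form is $K\Omega-\ii\partial\bar\partial\log|P|$, where $K$ is the Gauss curvature of $h$. By \eqref{eq:one}, the second term restricts on $\ker A$ to a function of $\rho$ times $\Omega$. Choose $h$ so that $K$ is nowhere locally constant, which is possible both in (c) and in D4. Then $g$ is not Einstein on any open set, so Proposition \ref{prop:mob} applies near every point.

It follows that the order depends only on $[g]$. So does the distribution $\langle\partial_x,\partial_t\rangle$, which is the image of the degenerate solution. In (c) the field $v$ is tangent to this distribution, whereas in (a) and (b) it is nowhere tangent to it. In D4 the field $v$ is Killing for $g$. In D1--D3 it is Killing for no metric of the class, by \eqref{eq:LgB}, because $\ker L$ contains no invertible solution. These properties are unaffected by rescaling $v$ or adding a multiple of $\partial_t$. Hence neither (c) nor D4 reduces to the other cases.

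\begin{thebibliography}{99}

\bibitem{ACG1} V. Apostolov, D. M. J. Calderbank, P. Gauduchon, \emph{The geometry of weakly self-dual K\"ahler surfaces}, Compositio Math. \textbf{135} (2003); arXiv:math/0104233.

\bibitem{ACG2} V. Apostolov, D. M. J. Calderbank, P. Gauduchon, \emph{Hamiltonian 2-forms in K\"ahler geometry, I. General theory}, J. Differential Geom. \textbf{73} (2006); arXiv:math/0202280.

\bibitem{ACGT} V. Apostolov, D. M. J. Calderbank, P. Gauduchon, C. W. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, II. Global classification}, J. Differential Geom. \textbf{68} (2004); arXiv:math/0401320.

\bibitem{BKM} A. V. Bolsinov, V. Kiosak, V. S. Matveev, \emph{A Fubini theorem for pseudo-Riemannian geodesically equivalent metrics}, J. London Math. Soc. \textbf{80} (2009); arXiv:0806.2632.

\bibitem{BMMR} A. V. Bolsinov, V. S. Matveev, T. Mettler, S. Rosemann, \emph{Four-dimensional K\"ahler metrics admitting c-projective vector fields}, J. Math. Pures Appl. \textbf{103} (2015); arXiv:1311.0517. Numbering and comparisons refer to the arXiv text dated October 31, 2013.

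\bibitem{BMP} A. V. Bolsinov, V. S. Matveev, G. Pucacco, \emph{Dini theorem for pseudo-Riemannian metrics}, appendix to \cite{M}; arXiv:0802.2346.

\bibitem{BMR} A. V. Bolsinov, V. S. Matveev, S. Rosemann, \emph{Local normal forms for c-projectively equivalent metrics and proof of the Yano--Obata conjecture in arbitrary signature. Proof of the projective Lichnerowicz conjecture for Lorentzian metrics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021); arXiv:1510.00275.

\bibitem{BMM} R. L. Bryant, G. Manno, V. S. Matveev, \emph{A solution of a problem of Sophus Lie: normal forms of two-dimensional metrics admitting two projective vector fields}, Math. Ann. \textbf{340} (2008).

\bibitem{CEMN} D. M. J. Calderbank, M. G. Eastwood, V. S. Matveev, K. Neusser, \emph{C-projective geometry}, Mem. Amer. Math. Soc. \textbf{267} (2020); arXiv:1512.04516.

\bibitem{DM} V. V. Domashev, J. Mike\v s, \emph{On the theory of holomorphically projective mappings of K\"ahlerian spaces}, Math. Notes \textbf{23} (1978).

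\bibitem{FKMR} A. Fedorova, V. Kiosak, V. S. Matveev, S. Rosemann, \emph{The only K\"ahler manifold with degree of mobility at least 3 is $(\C P(n),g_{\mathrm{Fubini\text{-}Study}})$}, Proc. London Math. Soc. \textbf{105} (2012); arXiv:1009.5530.

\bibitem{K} D. A. Kalinin, \emph{H-projectively-equivalent four-dimensional K\"ahler manifolds}, arXiv:dg-ga/9702005.

\bibitem{MS} G. Manno, F. Salis, \emph{Projectively equivalent para-K\"ahler and para-K\"ahler-Einstein metrics with non-parallel Benenti tensors and their normal forms in dimension four}, arXiv:2601.02159.

\bibitem{MSV} G. Manno, J. Schumm, A. Vollmer, \emph{The c-projective symmetry algebras of K\"ahler surfaces}, arXiv:2209.11301.

\bibitem{M} V. S. Matveev, \emph{Two-dimensional metrics admitting precisely one projective vector field}, Math. Ann. \textbf{352} (2012).

\bibitem{MR} V. S. Matveev, S. Rosemann, \emph{Proof of the Yano--Obata conjecture for h-projective transformations}, J. Differential Geom. \textbf{92} (2012).

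\bibitem{T} Y. Tashiro, \emph{On a holomorphically projective correspondence in an almost complex space}, Math. J. Okayama Univ. \textbf{6} (1957).

\end{thebibliography}

\end{document}
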